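\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\boxL}{\mathbb{B}_L^d}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\Xgen}{\mathcal{X}^{\ast}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the plateau for random-length random walk on high-dimensional boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

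\begin{abstract}
We give a short, self-contained proof of the asymptotics found by Deng, Garoni, Grimm and Zhou for the two-point function of random-length
random walk on a box of side $L$ in $\ZZ^d$, $d\ge3$, with periodic, reflecting or holding boundary conditions. For every walk length
distribution, we show that the finite-box and infinite-lattice two-point functions differ by the mean walk length times the stationary
distribution, up to a uniform error $O(L^{2-d})$. The argument uses one finite Fourier sum and Hoeffding's inequality. This single estimate
leads both to the plateau for long walks and to the absence of boundary effects for short walks. It also corrects the plateau constant at
the boundary sites of a reflecting box.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Above the upper critical dimension, the finite-size scaling of a lattice model is sensitive to its boundary conditions. On a torus, and near
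criticality, the two-point function decays like $|x|^{2-d}$ only over a limited range, beyond which it levels off at a \emph{plateau}. An
early lower bound of this type for the Ising model appears in~\cite{Papathanakos}. Plateaux have since been established for weakly and
strictly self-avoiding walk~\cite{Slade,Liu}, percolation~\cite{HMS} and the Ising model~\cite{LiuPanisSlade};
see~\cite{LiuParkSlade} for a unified account.

Random-length random walk (RLRW), which is simple random walk stopped at an independent random time, was put forward in~\cite{ZGFDG} as a
model of this behaviour. Its two-point function on a box of side $L$ was analysed by Deng, Garoni, Grimm and Zhou~\cite{DGGZ}, for three
boundary conditions. Their plateau theorem~\cite[Proposition 3.3]{DGGZ} concerns walks whose mean length is at least of order $L^2$, and
identifies the excess over the infinite-lattice two-point function with the mean length per unit volume. A companion
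result~\cite[Proposition 3.2]{DGGZ} shows that for shorter walks the two functions are asymptotic.

These two results have separate proofs in~\cite{DGGZ}. For the plateau, the walk is unfolded onto $\ZZ^d$, and the transition probability to
each image of the target site is replaced by a Gaussian. This requires a local central limit theorem with an error term, estimates of four
error sums using an image-dependent time cut-off, and two-sided bounds on theta series. For geometric lengths on the torus,
Slade~\cite[Theorem 1.4]{Slade} gave a shorter argument which takes a Gaussian heat kernel bound as input. It yields the order of the
plateau, up to a logarithm when $d=4$, but not the constant. The general argument of~\cite{LiuParkSlade} also sums pointwise bounds over
images, and also determines the plateau only up to constants.

Here we derive both results of~\cite{DGGZ} from one inequality, Proposition~\ref{prop:uniform}, whose proof involves no summation of
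pointwise bounds over images. The images of a site form a periodic set, and we estimate directly the probability that the walk lies in this
set. After $n$ steps, a finite Fourier sum gives this probability up to an error $O(n^{-d/2})$, which suffices for $n>L^2$. For $n\le L^2$
we cut the walk in two. To end at an image outside the box, one half must travel a distance of order $L$, and the same Fourier estimate
then applies to the other half. The three boundary conditions are handled simultaneously, and the walk length may be taken deterministic
until a final average. A Gaussian approximation enters only to supply a crude lower bound at a single site. No rate of convergence is needed
for this, and we include the proof.

The individual tools are classical. Unfolding is used in~\cite{DGGZ,Slade}, and Lemma~\ref{lemma:images} is a version
of~\cite[Lemma 3.1]{DGGZ}, which we reprove. Fourier bounds for walks on finite groups are described in~\cite[Chapter 3]{Diaconis}. Cutting
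a walk at its midpoint is a standard way to pass from on-diagonal to off-diagonal heat kernel bounds; see e.g.~\cite{Barlow}. Splitting a
torus Green function near the mixing time appears, for instance, in~\cite{Abacherli}. The heuristic that the plateau is the zero Fourier
mode is found in~\cite{WittmannYoung}, and is discussed in~\cite[Section 1.6.4]{Slade}. Our contribution is to combine these tools so that
they act on all the images at once.

\subsection{Outline}
Section~\ref{sec:models} introduces the walks, states the results, and compares them with the statements in~\cite{DGGZ}. The uniform
estimate is proved in Section~\ref{sec:proof uniform}, and the asymptotics for short and long walks are deduced in
Section~\ref{sec:proof asymptotics}. Section~\ref{sec:proof images} contains the unfolding argument.

\subsection{Notation}
Throughout, $d\ge3$ and $L\ge3$ are integers and $\NN=\{0,1,2,\ldots\}$. We put $I_L:=[-L/2,L/2)\cap\ZZ$ and $\boxL:=I_L^d$. The Euclidean,
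$\ell^1$ and supremum norms are $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$, and $e^1,\ldots,e^d$ is the standard basis of $\ZZ^d$.

The expressions $f=O(g)$, $f\ll g$, $g\gg f$ and $g=\Omega(f)$ are synonymous, as are $f=o(g)$ and $g=\omega(f)$. By $f\asymp g$ we mean
$f\ll g\ll f$. In Section~\ref{sec:proof uniform}, implied constants depend on $d$ alone. Statements about sequences indexed by $L$ refer to
$L\to\infty$, and their constants may also depend on the sequences.

\section{Random walk models}
\label{sec:models}
\subsection{Definitions and boundary conditions}
Let $S_n:=\eta_1+\cdots+\eta_n$ be simple random walk on $\ZZ^d$, with independent steps uniform on $\{\pm e^1,\ldots,\pm e^d\}$, and put
$p_n(y):=\PP(S_n=y)$. The walk $(\Xgen_n)_{n\in\NN}$ on $\boxL$ starts at $0$. If $\Xgen_{n-1}=x$, then $\Xgen_n:=x+\eta_n$ provided this
site is in the box. If it is not, then
\begin{equation}
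  \label{eq:rules}
  \Xgen_n:=
  \begin{cases}
    x+(1-L)\eta_n, & \ast=\rP \quad\text{(periodic)},\\
    x-\eta_n, & \ast=\rR \quad\text{(reflecting)},\\
    x, & \ast=\rH \quad\text{(holding)}.
  \end{cases}
\end{equation}
Every statement below applies to all three choices of $\ast$.

A \emph{walk length} is an $\NN$-valued random variable $\sN$, independent of the steps, with finite mean.\footnote{Nothing is lost by this
restriction. If $\EE(\sN)=\infty$, then averaging~\eqref{eq:deterministic} gives $g_{\ast,L,\sN}(x)=\infty$, while $g_{\sN}(x)<\infty$ by
transience. Both sides of the relations in Proposition~\ref{prop:plateau} are then infinite.} The RLRW two-point functions on $\ZZ^d$ and on
$\boxL$ are
\begin{equation}
  g_{\sN}(x):=\EE\sum_{n=0}^{\sN}\ind(S_n=x),\qquad
  g_{\ast,L,\sN}(x):=\EE\sum_{n=0}^{\sN}\ind(\Xgen_n=x).
\end{equation}
When $\sN$ equals a constant $m$ we write $g_m$ and $g_{\ast,L,m}$.

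For $x\in\boxL$, let $b(x)$ be the number of coordinates of $x$ that are endpoints of $I_L$, and set
\begin{equation}
  \label{eq:rho}
  \rho_{\ast,L}(x):=
  \begin{cases}
    L^{-d}, & \ast=\rP,\rH,\\
    2^{-b(x)}(L-1)^{-d}, & \ast=\rR,
  \end{cases}
  \qquad
  M_{\ast,L}:=
  \begin{cases}
    2L, & \ast=\rP,\rH,\\
    2(L-1), & \ast=\rR.
  \end{cases}
\end{equation}
Thus $\rho_{\ast,L}(x)\asymp L^{-d}$ uniformly in $x$. The function $\rho_{\ast,L}$ is the stationary distribution of $\Xgen$. In our proof
it arises as the density of the set of images of $x$.

\begin{lemma}
  \label{lemma:images}
  Let $x\in\boxL$ and $M=M_{\ast,L}$. There is a set $\Lambda\subset\ZZ^d$, consisting of exactly $\rho_{\ast,L}(x)M^d\le 2^d$ cosets of
  $M\ZZ^d$, such that $\Lambda\cap\boxL=\{x\}$ and
  \[
  \PP(\Xgen_n=x)=\PP(S_n\in\Lambda),\qquad n\in\NN.
  \]
\end{lemma}
This is proved in Section~\ref{sec:proof images}.

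\subsection{Main results for RLRW two-point functions}
\label{subsec:results}
The central estimate places no condition on the size of the walk length.

\begin{proposition}
  \label{prop:uniform}
  There is a constant $C_d$, depending only on $d$, such that for every $L\ge3$, every $x\in\boxL$ and every walk length $\sN$,
  \[
  \bigl|\,g_{\ast,L,\sN}(x)-g_{\sN}(x)-\rho_{\ast,L}(x)\,\EE(\sN)\,\bigr|\le C_d\,L^{2-d}.
  \]
\end{proposition}

Its first consequence is that short walks do not notice the boundary.

\begin{proposition}
  \label{prop:short}
  Suppose that the walk lengths $\sN_L$ and the numbers $a_L>0$ satisfy:
  \begin{enumerate}[label=(\roman*)]
  \item $a_L\to\infty$ and $a_L=o(L^2)$;
  \item $\EE(\sN_L)=O(L^2)$;
  \item $\liminf_{L\to\infty}\PP(\sN_L\ge\alpha a_L)>0$ for some $\alpha>0$.
  \end{enumerate}
  Then for any sites $x_L\in\boxL$ with $|x_L|=O(\sqrt{a_L})$,
  \[
  \frac{g_{\ast,L,\sN_L}(x_L)}{g_{\sN_L}(x_L)}=1+O\Bigl((a_L/L^2)^{d/2-1}\Bigr)=1+o(1).
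  \]
\end{proposition}

This contains~\cite[Proposition 3.2]{DGGZ}, where $|x_L|/\sqrt{a_L}$ has a finite limit and the assumptions on the walk length are
stronger. First, $a_L\to\infty$ and $a_L=O(L^\lambda)$ with $\lambda<2$, which gives (i). Second, $\EE(\e^{r\sN_L/a_L})$ is bounded for some
$r>0$, which gives $\EE(\sN_L)\ll a_L$ and hence (ii). Third, $\sN_L/a_L$ converges in distribution to a limit that is not almost surely
zero. This gives (iii), for any $\alpha>0$ that the limit exceeds with positive probability.

The second consequence is the plateau theorem.

\begin{proposition}
  \label{prop:plateau}
  For any walk lengths $\sN_L$ and any sites $x_L\in\boxL$, the following hold.
  \begin{enumerate}[label=(\roman*)]
  \item\label{part:order} When $\EE(\sN_L)=\Omega(L^2)$,
    \[
    g_{\ast,L,\sN_L}(x_L)-g_{\sN_L}(x_L)\asymp \EE(\sN_L)/L^d.
    \]
  \item\label{part:sharp} When $\EE(\sN_L)=\omega(L^2)$,
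    \[
    g_{\ast,L,\sN_L}(x_L)-g_{\sN_L}(x_L)\sim \rho_{\ast,L}(x_L)\,\EE(\sN_L).
    \]
  \end{enumerate}
\end{proposition}

This is~\cite[Proposition 3.3]{DGGZ}, with one necessary correction. Part~\ref{part:sharp} is stated there with $\EE(\sN_L)/L^d$ on the
right. By~\eqref{eq:rho}, the two statements agree at every site for periodic and holding boundaries, and at every interior site for
reflecting boundaries. At boundary sites of the reflecting box the statement in~\cite{DGGZ} fails, by the factor $2^{-b(x_L)}$. The proof
there counts $2^d$ images of each site in the doubled torus, whereas a boundary site has only $2^{d-b(x)}$.

The correction can be checked independently of our argument. The reflecting walk steps inwards from a face with probability $1/d$, and makes
the reverse step with probability $1/(2d)$. It is therefore reversible with respect to $\rho_{\rR,L}$. For fixed $L$ it follows that
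$g_{\rR,L,m}(x)/m\to\rho_{\rR,L}(x)$ as $m\to\infty$, while $g_m(x)$ stays bounded.

We also remark that the proofs in~\cite{DGGZ} take $L$ odd for reflecting and holding boundaries. The proofs below apply to every $L$.

\section{Proof of Proposition~\ref{prop:uniform}}
\label{sec:proof uniform}
We use Hoeffding's inequality~\cite[Theorem 2]{Hoeffding}: if $Y$ is a sum of at most $n$ independent mean-zero random variables with values
in $[-1,1]$, then $\PP(|Y|\ge t)\le2\e^{-t^2/(2n)}$ for $t>0$. Applied to each coordinate of the walk, it gives
\begin{equation}
  \label{eq:Hoeffding}
  \PP(|S_j|_\infty\ge L/4)\le 2d\,\e^{-L^2/(32n)},\qquad 1\le j\le n.
\end{equation}
The only other estimate required is the following, which we prove after the proposition.

\begin{lemma}
  \label{lemma:mixing}
  Uniformly in even $M\ge2$, $n\ge1$ and $y\in\ZZ^d$,
  \[
  \PP(S_n\in y+M\ZZ^d)=\frac{1+(-1)^{n+|y|_1}}{M^d}+O(n^{-d/2}).
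  \]
  In particular, letting $M\to\infty$, we have $p_n(y)\ll n^{-d/2}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Write $\rho=\rho_{\ast,L}(x)$, take $\Lambda$ from Lemma~\ref{lemma:images}, and define
\begin{equation}
  \label{eq:q}
  q_n:=\PP(\Xgen_n=x)-p_n(x)=\PP(S_n\in\Lambda\setminus\boxL),\qquad D(m):=\sum_{n=0}^m q_n.
\end{equation}
Conditioning on $\sN$ gives
\begin{equation}
  \label{eq:average}
  g_{\ast,L,\sN}(x)-g_{\sN}(x)=\EE\,D(\sN).
\end{equation}

For large $n$, we add up Lemma~\ref{lemma:mixing} over the at most $2^d$ cosets forming $\Lambda$, and subtract $p_n(x)\ll n^{-d/2}$. The
result is
\begin{equation}
  \label{eq:large n}
  q_n=\rho+(-1)^n\sigma+O(n^{-d/2}),\qquad n\ge1,
\end{equation}
where $\sigma$ does not depend on $n$, and $|\sigma|\le\rho\ll L^{-d}$.

For small $n$, note that Lemma~\ref{lemma:mixing} applies equally to every translate of $\Lambda$, so that
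\begin{equation}
  \label{eq:translates}
  \sup_{w\in\ZZ^d}\PP(w+S_j\in\Lambda)\ll L^{-d}+j^{-d/2},\qquad j\ge1.
\end{equation}
Every site outside $\boxL$ has supremum norm at least $L/2>1$. In particular $q_0=q_1=0$. For $n\ge2$ write $S_n=U+V$ with
$U=S_{\lfloor n/2\rfloor}$. Then $U$ and $V$ are independent, and each is a sum of between $n/3$ and $n$ steps. If $S_n\notin\boxL$, at
least one of them has supremum norm at least $L/4$. Hence
\[
q_n\le\PP\bigl(|U|_\infty\ge L/4,\ U+V\in\Lambda\bigr)+\PP\bigl(|V|_\infty\ge L/4,\ U+V\in\Lambda\bigr).
\]
Condition on $U$ in the first term and on $V$ in the second. By~\eqref{eq:translates} and~\eqref{eq:Hoeffding},
\begin{equation}
  \label{eq:small n}
  q_n\ll\bigl(L^{-d}+n^{-d/2}\bigr)\,\e^{-L^2/(32n)}=L^{-d}\,(1+s^{d/2})\,\e^{-s/32}\ll L^{-d},
\end{equation}
where $s=L^2/n$.

Now use~\eqref{eq:small n} for $n\le L^2$ and~\eqref{eq:large n} for $n>L^2$. Since $d\ge3$,
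\[
\sum_{n=0}^\infty\bigl|q_n-\rho-(-1)^n\sigma\bigr|\ll\sum_{0\le n\le L^2}L^{-d}+\sum_{n>L^2}n^{-d/2}\ll L^{2-d}.
\]
As $\sum_{n=0}^m[\rho+(-1)^n\sigma]=\rho\,m+O(L^{-d})$, there is a constant $C_d$ such that
\begin{equation}
  \label{eq:deterministic}
  |D(m)-\rho\,m|\le C_d\,L^{2-d},\qquad m\in\NN.
\end{equation}
Put $m=\sN$, take expectations, and apply~\eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:mixing}]
If $n+|y|_1$ is odd then, because $M$ is even, both the probability and the main term vanish. Suppose that $n+|y|_1$ is even. Put
\[
\psi(k):=\EE\,\e^{\ii k\cdot\eta_1}=\frac1d\sum_{j=1}^d\cos k_j,\qquad
K_M:=\frac{2\pi}{M}\ZZ^d,\qquad
Q:=\Bigl[-\frac\pi2,\frac\pi2\Bigr)\times[-\pi,\pi)^{d-1}.
\]
Fourier inversion on $(\ZZ/M\ZZ)^d$ expresses the probability as $M^{-d}\sum_k\psi(k)^n\e^{-\ii k\cdot y}$, where $k$ runs over $K_M$ modulo
$2\pi\ZZ^d$. Shifting $k$ by $(\pi,\ldots,\pi)\in K_M$ multiplies the summand by $(-1)^{n+|y|_1}=1$, and exchanges $Q$ with its complement
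in $(\RR/2\pi\ZZ)^d$. Therefore
\begin{equation}
  \label{eq:Fourier}
  \PP(S_n\in y+M\ZZ^d)=\frac{2}{M^d}\sum_{k\in K_M\cap Q}\psi(k)^n\,\e^{-\ii k\cdot y}.
\end{equation}
The term $k=0$ is the main term.

On $Q$ we have $1-\psi(k)\ge2|k|^2/(\pi^2d)$, since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$. We also have
$1+\psi(k)\ge1/d\ge|k|^2/(\pi d)^2$, since $\cos k_1\ge0$. So, with $\kappa:=(\pi d)^{-2}$,
\begin{equation}
  \label{eq:psi}
  |\psi(k)|\le1-\kappa|k|^2\le\e^{-\kappa|k|^2},\qquad k\in Q.
\end{equation}
If $k\in K_M$ is nonzero, then each point $t$ in the cube of side $2\pi/M$ centred at $k$ satisfies $|t|\le(1+\sqrt d/2)|k|\le d|k|$. These
cubes have disjoint interiors. The nonzero $k$ in~\eqref{eq:Fourier} thus contribute at most
\[
\frac{2}{M^d}\sum_{k\in K_M\setminus\{0\}}\e^{-\kappa n|k|^2}
\le\frac{2}{(2\pi)^d}\int_{\RR^d}\e^{-\kappa n|t|^2/d^2}\,\diff t\ll n^{-d/2}
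\]
in absolute value.
\end{proof}

\section{Proof of Propositions~\ref{prop:short} and~\ref{prop:plateau}}
\label{sec:proof asymptotics}
In addition to Proposition~\ref{prop:uniform}, we need one standard lower bound for the walk on $\ZZ^d$. Its proof closes this section.

\begin{lemma}
  \label{lemma:lower}
  For each $A>0$ there exist $c,m_0>0$, depending only on $A$ and $d$, such that $g_m(y)\ge c\,m^{1-d/2}$ for all integers $m\ge m_0$ and
  all $y\in\ZZ^d$ with $|y|\le A\sqrt m$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Since $\EE(\sN_L)=O(L^2)$, Proposition~\ref{prop:uniform} gives
\[
g_{\ast,L,\sN_L}(x_L)-g_{\sN_L}(x_L)=O(L^{2-d}).
\]
With $m_L:=\lceil\alpha a_L\rceil$, Lemma~\ref{lemma:lower} gives
\[
g_{\sN_L}(x_L)\ge\PP(\sN_L\ge\alpha a_L)\,g_{m_L}(x_L)\gg a_L^{1-d/2}.
\]
Dividing the first estimate by the second completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plateau}]
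Because $\rho:=\rho_{\ast,L}(x_L)\asymp L^{-d}$, Part~\ref{part:sharp} and the upper bound in Part~\ref{part:order} are immediate from
Proposition~\ref{prop:uniform}.

For the lower bound, choose $\gamma>0$ with $\EE(\sN_L)\ge2\gamma L^2$ for all large $L$. Let $\Lambda$, $q_n$ and $D$ be as
in~\eqref{eq:q}, with $x=x_L$. The site $y_L:=x_L+M_{\ast,L}\,e^1$ lies in $\Lambda\setminus\boxL$, so $q_n\ge p_n(y_L)$. Since
$|y_L|\ll L$, Lemma~\ref{lemma:lower} shows that, uniformly in $m\ge\gamma L^2$,
\[
D(m)\ge g_{\lceil\gamma L^2\rceil}(y_L)\gg L^{2-d}.
\]
For such $m$, \eqref{eq:deterministic} then yields $\rho\,m\le D(m)+C_dL^{2-d}\ll D(m)$. As $D$ is non-negative, we conclude that
\[
\EE\,D(\sN_L)\gg\rho\,\EE\bigl[\sN_L\,\ind(\sN_L\ge\gamma L^2)\bigr]
\ge\rho\,\bigl[\EE(\sN_L)-\gamma L^2\bigr]\ge\tfrac12\,\rho\,\EE(\sN_L).
\]
By~\eqref{eq:average}, this is the required bound.
\end{proof}

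\begin{proof}[Proof of Lemma~\ref{lemma:lower}]
We follow the textbook proof of the local limit theorem (cf.~\cite[Section 1.2]{Lawler}), without tracking the error. Let $n+|y|_1$ be even.
Sending $M\to\infty$ in the Riemann sum~\eqref{eq:Fourier}, and substituting $k=t/\sqrt n$, gives
\[
n^{d/2}p_n(y)=\frac{2}{(2\pi)^d}\int_{\sqrt n\,Q}\psi(t/\sqrt n)^n\,\e^{-\ii t\cdot y/\sqrt n}\,\diff t.
\]
The function $\ind(t\in\sqrt n\,Q)\,\psi(t/\sqrt n)^n$ converges pointwise to $\e^{-|t|^2/(2d)}$. By~\eqref{eq:psi} it is dominated by
$\e^{-\kappa|t|^2}$, so it also converges in $L^1(\RR^d)$. Hence, as $n\to\infty$, uniformly in $y$ with $n+|y|_1$ even,
\[
n^{d/2}p_n(y)=2\Bigl(\frac{d}{2\pi}\Bigr)^{d/2}\e^{-d|y|^2/(2n)}+o(1).
\]
Now let $|y|\le A\sqrt m$, with $m$ large. At least $m/5$ integers $n\in[m/2,m]$ have $n+|y|_1$ even, and each of them satisfies
$p_n(y)\ge(d/(2\pi))^{d/2}\e^{-dA^2}m^{-d/2}$. Summing over these $n$ proves the lemma.
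\end{proof}

\section{Proof of Lemma~\ref{lemma:images}}
\label{sec:proof images}
As in~\cite{DGGZ}, we realise $\Xgen$ as a projection of simple random walk. Describing the projection by a group covers all three boundary
conditions together.

\begin{proof}[Proof of Lemma~\ref{lemma:images}]
Let $u_-$ and $u_+=u_-+L-1$ be the endpoints of $I_L$. Define a group $\Gamma$ of isometries of $\ZZ$, and a point $u'$ for each $u\in I_L$,
as follows.
\[
\begin{array}{c|l|l}
  \ast & \text{generators of }\Gamma & u'\\ \hline
  \rP & \text{translation by }L & u+L\\
  \rR & \text{reflections about }u_-\text{ and }u_+ & 2u_+-u\\
  \rH & \text{reflections about }u_--\frac12\text{ and }u_++\frac12 & 2u_++1-u
\end{array}
\]
In each case every orbit of $\Gamma$ meets $I_L$ exactly once, and the orbit of $u\in I_L$ is $\{u,u'\}+M\ZZ$. Moreover $u\equiv u'$
modulo $M$ if and only if $\ast=\rR$ and $u\in\{u_-,u_+\}$.

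Let $\Gamma^d$ act on $\ZZ^d$ coordinatewise, and let $\Phi(y)$ be the unique site of $\boxL$ in the orbit of $y$. Set
\[
\Lambda:=\Phi^{-1}(x)=\prod_{i=1}^d\bigl(\{x_i,x_i'\}+M\ZZ\bigr).
\]
Then $\Lambda\cap\boxL=\{x\}$. The number of cosets of $M\ZZ^d$ in $\Lambda$ is $2^{d-b(x)}$ for $\ast=\rR$ and $2^d$ otherwise, and in
every case this equals $\rho_{\ast,L}(x)M^d$.

It remains to show that $(\Phi(S_n))_{n\in\NN}$ has the law of $(\Xgen_n)_{n\in\NN}$. The representative of $u_\pm\pm1$ in $I_L$ is $u_\mp$,
$u_\pm\mp1$ or $u_\pm$, according as $\ast$ is $\rP$, $\rR$ or $\rH$. Comparing with~\eqref{eq:rules}, we see that for $z\in\boxL$ the site
$\Phi(z+\eta_1)$ is distributed as the position of $\Xgen$ after one step from $z$. A general $y\in\ZZ^d$ can be written as $y=h(z)$, with
$z=\Phi(y)$ and $h\in\Gamma^d$. The isometry $h$ maps the $2d$ neighbours of $z$ bijectively onto those of $y$, and $\Phi\circ h=\Phi$. So
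$\Phi(y+\eta_1)$ has the same law as $\Phi(z+\eta_1)$. Therefore $(\Phi(S_n))_{n\in\NN}$ is a Markov chain with the transition
probabilities of $\Xgen$, and both chains start at $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Papathanakos}
V.~Papathanakos.
\newblock \emph{Finite-size effects in high-dimensional statistical mechanical systems: the Ising model with periodic boundary conditions}.
\newblock PhD thesis, Princeton University, 2006.

\bibitem{Slade}
G.~Slade.
\newblock The near-critical two-point function and the torus plateau for weakly self-avoiding walk in high dimensions.
\newblock \emph{Math. Phys. Anal. Geom.}, 26:6, 2023. arXiv:2008.00080.

\bibitem{Liu}
Y.~Liu.
\newblock A general approach to massive upper bound for two-point function with application to self-avoiding walk torus plateau.
\newblock arXiv:2310.17321.

\bibitem{HMS}
T.~Hutchcroft, E.~Michta and G.~Slade.
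\newblock High-dimensional near-critical percolation and the torus plateau.
\newblock \emph{Ann. Probab.}, 51:580--625, 2023.

\bibitem{LiuPanisSlade}
Y.~Liu, R.~Panis and G.~Slade.
\newblock The torus plateau for the high-dimensional Ising model.
\newblock arXiv:2405.17353.

\bibitem{LiuParkSlade}
Y.~Liu, J.~Park and G.~Slade.
\newblock Universal finite-size scaling in high-dimensional critical phenomena.
\newblock arXiv:2412.08814.

\bibitem{ZGFDG}
Z.~Zhou, J.~Grimm, S.~Fang, Y.~Deng and T.~M. Garoni.
\newblock Random-length random walks and finite-size scaling in high dimensions.
\newblock \emph{Phys. Rev. Lett.}, 121:185701, 2018.

\bibitem{DGGZ}
Y.~Deng, T.~M. Garoni, J.~Grimm and Z.~Zhou.
\newblock Two-point functions of random-length random walk on high-dimensional boxes.
\newblock \emph{J. Stat. Mech.}, 023203, 2024. arXiv:2008.00913.

\bibitem{Diaconis}
P.~Diaconis.
\newblock \emph{Group Representations in Probability and Statistics}.
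\newblock Institute of Mathematical Statistics, 1988.

\bibitem{Barlow}
M.~T. Barlow.
\newblock \emph{Random Walks and Heat Kernels on Graphs}.
\newblock Cambridge University Press, 2017.

\bibitem{Abacherli}
A.~Ab\"acherli.
\newblock Local picture and level-set percolation of the Gaussian free field on a large discrete torus.
\newblock arXiv:1707.05935.

\bibitem{WittmannYoung}
M.~Wittmann and A.~P. Young.
\newblock Finite-size scaling above the upper critical dimension.
\newblock \emph{Phys. Rev. E}, 90:062137, 2014.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Lawler}
G.~F. Lawler.
\newblock \emph{Intersections of Random Walks}.
\newblock Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
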